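\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}

\title[The collapsibility conjecture for tolerance complexes]
      {The collapsibility conjecture for tolerance complexes is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

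\begin{document}

\begin{abstract}
The $t$-tolerance complex $\mathcal{T}_t(K)$ of a simplicial complex $K$ is
obtained by enlarging the faces of $K$ by at most $t$ elements in all
possible ways. Kim and Lew conjectured that $\mathcal{T}_t(K)$ is
$(\eta(d+1,t+1)-1)$-collapsible whenever $K$ is $d$-collapsible, where
$\eta$ is the Erd\H{o}s--Gallai number. We disprove this for every $t\ge1$.
For $t=1$, we give an explicit counterexample for each $d\ge34$. The
conjecture fails even asymptotically: there are absolute constants $c,A>0$
such that, whenever $d\ge At$, some $d$-collapsible complex $K$ has a
$t$-tolerance complex with collapsibility number greater than
$(1+c)\,\eta(d+1,t+1)$. The same construction shows that the
Kalai--Meshulam bound for the Leray number of a union does not hold for
collapsibility numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Helly's theorem, finitely many convex sets in $\mathbb{R}^d$ have a
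common point as soon as any $d+1$ of them do. Wegner \cite{Weg75} isolated
two properties of the nerve of such a family that account for this theorem
and for many of its relatives. The first is combinatorial. A simplicial
complex $K$ is \emph{$d$-collapsible} if all its faces can be deleted in a
sequence of steps, each of which takes a face with at most $d$ elements
lying in only one maximal face and deletes every face above it. The second
is homological. The complex $K$ is \emph{$d$-Leray} over a field $\kk$ if no
induced subcomplex has reduced homology over $\kk$ in a dimension $i\ge d$.
We write $C(K)$ and $L_\kk(K)$ for the smallest possible values of $d$. Then
$L_\kk(K)\le C(K)$, and $C(K)\le d$ for nerves of convex sets in
$\mathbb{R}^d$. We refer to \cite{Tan13} for a survey.

In tolerant Helly theorems, a common point is allowed to miss $t$ members of
the family. The corresponding operation on a complex $K$ on a finite set $W$
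produces the \emph{$t$-tolerance complex}
\[
\T_t(K)=\{\sigma\cup B:\ \sigma\in K,\ B\subseteq W,\ |B|\le t\}.
\]
Montejano and Oliveros \cite{MO11} showed that if the minimal nonfaces of
$K$ have at most $d+1$ elements, then those of $\T_t(K)$ have at most
$\eta(d+1,t+1)$ elements. The \emph{Erd\H{o}s--Gallai number} $\eta(r,k)$ is
the largest order of an $r$-uniform hypergraph that is critical with
transversal number $k$. Kim and Lew \cite[Conjectures~1.3 and~1.4]{KL23}
proposed that the same number controls both of Wegner's properties.

\begin{conjecture}[Kim--Lew]\label{conj:leray}
If $K$ is $d$-Leray over $\kk$, then
$L_\kk(\T_t(K))\le\eta(d+1,t+1)-1$ for all $t\ge0$.
\end{conjecture}

\begin{conjecture}[Kim--Lew]\label{conj:coll}
If $K$ is $d$-collapsible, then $C(\T_t(K))\le\eta(d+1,t+1)-1$ for all
$t\ge0$.
\end{conjecture}

For $d$-collapsible $K$, Kim and Lew bounded $L_\kk(\T_t(K))$ by a function
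of $d$ and $t$, and they reached the conjectured value for $d=1$ and for
$(d,t)=(2,1)$. Selvaraja \cite{Sel26} recently verified
Conjecture~\ref{conj:coll} in a number of cases. These include $d=1$ with
$t\le3$, nerves of intervals, and, for arbitrary $d$, complexes with at most
$d+1$ facets, complexes with top-dimensional homology, and complexes with a
squarefree stable Stanley--Reisner ideal.

We show that Conjecture~\ref{conj:coll} is false. It fails already for $t=1$,
where the conjectured bound is known exactly.

\begin{theorem}[Theorem~\ref{thm:tone}]\label{main:tone}
For every $d\ge34$, there is an explicit $d$-collapsible complex $K$ with
\[
C(\T_1(K))\ge\left\lfloor\frac{(d+3)^2}{4}\right\rfloor=\eta(d+1,2).
\]
\end{theorem}

One might hope to save the conjecture by adding a term of lower order, or by
excluding small values of $t$. Our main result rules out both possibilities.

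\begin{theorem}[Theorem~\ref{thm:general}]\label{main:general}
There are absolute constants $c,A>0$ such that, for all integers $t\ge1$ and
$d\ge At$, there is a $d$-collapsible complex $K$ with
\[
C(\T_t(K))>(1+c)\,\eta(d+1,t+1).
\]
\end{theorem}

Thus the trivial case $t=0$ is the only tolerance for which
Conjecture~\ref{conj:coll} holds for all $d$. The constant $c$ given by our
proof is very small. Our examples satisfy the bound of
Conjecture~\ref{conj:leray} (Proposition~\ref{prop:leray}), and we do not
settle that conjecture.

The source of the failure is the behavior of collapsibility under unions.
Kalai and Meshulam \cite{KM06} proved that a union of $p$ complexes that are
$d$-Leray is $(p(d+1)-1)$-Leray. This is a main ingredient in \cite{KL23},
and a version for collapsibility numbers of certain special unions is a main
ingredient in \cite{Sel26}; see \cite[Theorem~4.2]{Sel26}. For general
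unions, the bound does not carry over.

\begin{theorem}[Corollary~\ref{cor:two} and Theorem~\ref{thm:unions}]
\label{main:unions}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $d\ge642$, there are two $d$-collapsible complexes whose
union is not $(2d+1)$-collapsible.
\item There is a constant $c>0$ such that, for all sufficiently large $d$
and all $p>d$, some union of $p$ complexes that are $d$-collapsible has
collapsibility number at least $(1+c)\,p(d+1)$.
\end{enumerate}
\end{theorem}

We prove these results on the Alexander dual side, where collapses become
expansions and our tolerance complexes become joins. The factors of the join
are two-dimensional complexes containing $k^2$ copies of a configuration of
five triangles, arranged on about $5k$ vertices. Such a factor can be
expanded efficiently. In an efficient expansion of the join, however, the
first step that reaches a prescribed copy in every factor must have a very
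small minimal face, and there are too few small faces to serve all choices
of copies. To obtain a constant factor, we blow up the vertices and replace
this count by a union bound over random choices.

Several ingredients have precedents. Making many copies of one configuration
compete for a few shared faces is the device behind the non-partitionable
Cohen--Macaulay complex of Duval, Goeckner, Klivans and Martin
\cite{DGKM16}. Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ17} used the
dunce hat to find a chordal clutter whose ideal has no linear quotients, and
our factors are a robust version of that phenomenon. Matou\v{s}ek and Tancer
\cite{MT09} used joins to amplify a gap between Leray and collapsibility
numbers. The passage from unions to tolerance complexes is modeled on the
critical hypergraphs of Gy\'arf\'as, Lehel and Tuza \cite{GLT82,Tuz85}.

The lower bounds are collected in Table~\ref{tab:summary}.

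\begin{table}[ht]
\centering
\caption{Lower bounds attained by suitable $d$-collapsible complexes $K$ and
$Y_i$.}
\label{tab:summary}
\small
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}X l l l@{}}
\toprule
Complex & Range & Collapsibility number & Ref.\\
\midrule
$\T_1(K)$ & $d\ge34$ & $\ge\eta(d+1,2)$ & \ref{thm:tone}\\
$\T_t(K)$ & $t\ge1$, $d\ge At$ & $>(1+c)\,\eta(d+1,t+1)$ & \ref{thm:general}\\
$Y_1\cup Y_2$ & $d\ge642$ & $\ge2d+2$ & \ref{cor:two}\\
$Y_1\cup\dots\cup Y_p$ & $d$ large, $p>d$ & $\ge(1+c)\,p(d+1)$ & \ref{thm:unions}\\
\bottomrule
\end{tabularx}
\end{table}

Section~\ref{sec:prelim} fixes notation and recalls the facts we need.
Section~\ref{sec:joins} reduces the problem to expansions of joins, and
Section~\ref{sec:base} constructs the factors. We treat the case $t=1$ in
Section~\ref{sec:tone} and the general case in Section~\ref{sec:general}.
Section~\ref{sec:final} discusses Leray numbers and open questions.

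\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and collapsibility}

A \emph{complex} on a finite set $W$ is a family $K\subseteq2^W$ that
contains all subsets of its members. The \emph{void} complex has no faces.
The subsets of $W$ outside $K$ are its \emph{nonfaces}. For $\rho\subseteq W$,
the link $\lk(K,\rho)$ consists of the sets $\sigma\subseteq W\setminus\rho$
with $\sigma\cup\rho\in K$. The \emph{join} $\Gamma_1*\dots*\Gamma_p$ of
complexes on disjoint sets $V_1,\dots,V_p$ consists of the sets $\gamma$ with
$\gamma\cap V_i\in\Gamma_i$ for all $i$. We write $\Gamma^{*p}$ for the join
of $p$ disjoint copies of $\Gamma$, and $\{\emptyset\}_T$ for the complex on
$T$ whose only face is empty.

For $\sigma\subseteq\tau$, let
$[\sigma,\tau]=\{\rho:\sigma\subseteq\rho\subseteq\tau\}$. If $\tau$ is the
only maximal face of $K$ containing $\sigma$, then deleting $[\sigma,\tau]$
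from $K$ is an \emph{elementary collapse}, and it is an \emph{elementary
$d$-collapse} if $|\sigma|\le d$. The cases $\sigma=\tau$ and
$\sigma=\emptyset$ are allowed. A \emph{collapsing sequence} for $K$ is a
sequence of elementary collapses ending at the void complex, and $K$ is
$d$-collapsible if it has one consisting of elementary $d$-collapses.

\begin{lemma}\label{lem:order}
Let $K'\subseteq K$ be complexes, and let
$[\sigma_1,\tau_1],\dots,[\sigma_N,\tau_N]$ partition $K\setminus K'$. The
following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Deleting the intervals in this order is a sequence of elementary
collapses.
\item Deleting any initial segment of the intervals leaves a complex.
\item If $\rho\subseteq\rho'$ lie in $K\setminus K'$, then the interval of
$\rho'$ comes no later than that of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3). Suppose that a complex
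$L$ is the disjoint union of a complex $L'$ and an interval $[\sigma,\tau]$.
No face of $L'$ contains $\sigma$, so $\tau$ is the only maximal face of $L$
containing $\sigma$. Hence (2) implies (1).
\end{proof}

\begin{lemma}[{Khmelnitsky; see \cite[Lemma~2.7]{KL23}}]\label{lem:link}
For every $\rho\subseteq W$, we have $C(\lk(K,\rho))\le C(K)$.
\end{lemma}

\begin{proof}
In a collapsing sequence for $K$, discard the intervals $[\sigma,\tau]$ with
$\rho\not\subseteq\tau$, and replace the others by
$[\sigma\setminus\rho,\tau\setminus\rho]$. By Lemma~\ref{lem:order}, this
gives a collapsing sequence for the link.
\end{proof}

\subsection{Alexander duality and expansions}

The \emph{Alexander dual} of a complex $K$ on $W$ is the complex
$K^\vee=\{W\setminus\sigma:\sigma\subseteq W,\ \sigma\notin K\}$. We have
$(K^\vee)^\vee=K$, and the nonfaces of $K^\vee$ are the complements of the
faces of $K$.

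\begin{definition}
Let $\Gamma\ne2^V$ be a complex on $V$. An \emph{expansion} of $\Gamma$ is an
ordered partition of $2^V\setminus\Gamma$ into intervals $[R,\Phi]$ such that
the union of $\Gamma$ with any initial segment of the intervals is a complex.
Let $\mu(\Gamma)$ be the largest integer $\mu$ for which $\Gamma$ has an
expansion with $|\Phi|\ge\mu$ for all its intervals $[R,\Phi]$.
\end{definition}

Note that an interval of a given expansion is determined by its minimal
member $R$.

\begin{lemma}\label{lem:dual}
If $K$ is a nonvoid complex on $W$, then $C(K)=|W|-\mu(K^\vee)$.
\end{lemma}

\begin{proof}
Taking complements sends $[\sigma,\tau]$ to
$[W\setminus\tau,W\setminus\sigma]$. By Lemma~\ref{lem:order}, this is a
bijection from the collapsing sequences for $K$ to the expansions of
$K^\vee$.
\end{proof}

\subsection{Erd\H{o}s--Gallai numbers}

A \emph{transversal} of a hypergraph is a set that meets all edges. A
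hypergraph with no isolated vertices is \emph{$k$-critical} if its smallest
transversal has size $k$, while deleting any one edge leaves a hypergraph
with a smaller transversal. The number $\eta(r,k)$ is the largest number of
vertices of an $r$-uniform $k$-critical hypergraph. Erd\H{o}s and Gallai
\cite{EG61} proved that
\begin{equation}\label{eq:EG}
\eta(r,2)=\left\lfloor\frac{(r+2)^2}{4}\right\rfloor .
\end{equation}
For larger transversal numbers we use the following theorem of Iarovikova,
Kupavskii, Liu, Lobatskii and Shubin.

\begin{theorem}[{\cite[Theorem~2 and Corollary~5]{IKLLS26}}]\label{thm:eta}
For every $\varepsilon>0$ there is $r_0$ such that, for all $r\ge r_0$ and
$1\le t\le r$,
\[
\eta(r,t+1)\le(1+\varepsilon)\,\ell\binom{r+t-\ell}{t},
\qquad\text{where }\ell=\left\lceil\frac{r}{t+1}\right\rceil .
\]
\end{theorem}

This value of $\ell$ maximizes $\ell\binom{r+t-\ell}{t}$ over
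$0\le\ell\le r$. For $t$ small compared with $\sqrt r$,
Theorem~\ref{thm:eta} can be replaced by a short direct argument; see
Remark~\ref{rem:bollobas}.

\section{Tolerance complexes and joins}\label{sec:joins}

In this section, we construct collapsible complexes whose tolerance complexes
are dual to joins. We then prove the lemma on expansions of joins on which
all our lower bounds rest.

Let $X$ be a nonvoid complex on $V$ with $X\ne2^V$, and let $X_1,\dots,X_p$ be
copies of $X$ on disjoint sets $V_1,\dots,V_p$. Put
\[
\U_p(X)=\{\sigma\subseteq V_1\sqcup\dots\sqcup V_p:\
\sigma\cap V_i\in X_i\text{ for some }i\}.
\]
This is the union of $p$ complexes, each the join of a copy of $X$ with a
simplex. Each of them is $C(X)$-collapsible: add the vertices of the simplex
to the top of every interval in a collapsing sequence for $X$. Directly from
the definitions,
\begin{equation}\label{eq:Udual}
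\U_p(X)^\vee=(X^\vee)^{*p}.
\end{equation}

\begin{definition}\label{def:K}
Let $a,t\ge1$, let $T$ be a set of size $a+t$ disjoint from the sets $V_i$,
and let $F_1,\dots,F_p$ be the $a$-element subsets of $T$, so that
$p=\binom{a+t}{t}$. The complex $K(X;a,t)$ on
$W=T\sqcup V_1\sqcup\dots\sqcup V_p$ consists of the sets $\sigma$ such that
either $|\sigma\cap T|<a$, or $\sigma\cap T=F_i$ and $\sigma\cap V_i\in X_i$
for some $i$.
\end{definition}

\begin{proposition}\label{prop:K}
Let $K=K(X;a,t)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $C(K)\le a+C(X)$.
\item $\T_t(K)^\vee=\{\emptyset\}_T*(X^\vee)^{*p}$.
\item $C(\T_t(K))\ge C(\U_p(X))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every face containing $F_i$ meets $T$ exactly in $F_i$. Hence these faces
can be deleted by the elementary collapses
\[
\Bigl[F_i\cup\sigma,\ F_i\cup\tau\cup\bigcup_{j\ne i}V_j\Bigr],
\]
where $[\sigma,\tau]$ runs through a collapsing sequence for $X_i$. Do this
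for every $i$. Then delete the intervals $[F,F\cup V_1\cup\dots\cup V_p]$,
for $F\subseteq T$ with $|F|<a$, in order of decreasing $|F|$.

(2) Let $\sigma\subseteq W$. If $T\not\subseteq\sigma$, then deleting at most
$t$ elements leaves fewer than $a$ elements of $T$, so $\sigma\in\T_t(K)$.
Suppose that $T\subseteq\sigma$. To reach a face of $K$ with at most $t$
deletions, we must delete exactly $T\setminus F_i$ for some $i$, and this
succeeds precisely when $\sigma\cap V_i\in X_i$. Thus the nonfaces of
$\T_t(K)$ are the sets $\sigma\supseteq T$ with $\sigma\cap V_i\notin X_i$ for
all $i$. Now take complements.

(3) The proof of (2) shows that $\lk(\T_t(K),T)=\U_p(X)$. Apply
Lemma~\ref{lem:link}.
\end{proof}

An \emph{up-set} on $V$ is a family of subsets of $V$ closed under taking
supersets. For a subset $\gamma$ of a disjoint union of sets $V_i$, we write
$\gamma_i=\gamma\cap V_i$.

\begin{lemma}\label{lem:first}
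Let $\Gamma$ be the join of finitely many complexes $\Gamma_i$ on disjoint
sets $V_i$. Suppose that $\Gamma$ has a nonface, and fix an expansion of
$\Gamma$. For each $i$, let $\Theta_i$ be a nonempty up-set on $V_i$ whose
minimal members are faces of $\Gamma_i$. Then there are an interval
$[R,\Phi]$ of the expansion and an index $j$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Phi_i\in\Theta_i$ for every $i$.
\item For $i\ne j$, the set $\Phi_i$ is a face of $\Gamma_i$, and $R_i$ is
contained in every member of $\Theta_i$ that is a subset of $\Phi_i$.
\item The set $R_j$ is a nonface of $\Gamma_j$, and it is contained in every
nonface of $\Gamma_j$ that belongs to $\Theta_j$ and is a subset of $\Phi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\gamma$ \emph{special} if $\gamma\notin\Gamma$ and
$\gamma_i\in\Theta_i$ for all $i$. The whole ground set is special. Let
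$[R,\Phi]$ be the first interval containing a special set. Then $\Phi$ is
special, which gives (1).

Let $\gamma\subseteq\Phi$ be special. Since $\gamma$ is a nonface below
$\Phi$, it lies in $[R,\Phi]$ or in an earlier interval, and the second
option is excluded. Therefore
\begin{equation}\label{eq:special}
R\subseteq\gamma\quad\text{for every special }\gamma\subseteq\Phi .
\end{equation}
Since $R\notin\Gamma$, there is an index $j$ with $R_j\notin\Gamma_j$, and
then $\Phi_j\notin\Gamma_j$. If $i\ne j$, replacing $\Phi_i$ by a subset in
$\Theta_i$ turns $\Phi$ into a special set. So does replacing $\Phi_j$ by a
subset that is a nonface in $\Theta_j$. By \eqref{eq:special}, this proves
the containments in (2) and (3).

Finally, suppose that $\Phi_i\notin\Gamma_i$ for some $i\ne j$. Replacing
$\Phi_j$ by a minimal member $\theta\subseteq\Phi_j$ of $\Theta_j$ then gives
a special set. Hence $R_j\subseteq\theta\in\Gamma_j$, a contradiction.
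\end{proof}

\section{A two-dimensional complex}\label{sec:base}

In this section, we define the factor of our joins and exhibit an expansion
of it. Small sets are written without braces or commas.

Let $k\ge2$ and $n\ge5k+1$. Let $Q$ be an $n$-element set containing distinct
elements $o$ and $u_\alpha,v_\alpha,w_\alpha,y_\alpha,z_\alpha$ for
$\alpha\in\ZZ_k$. For $g=(\alpha,\beta)\in\ZZ_k^2$, the \emph{vertices of
$g$} are
\[
u=u_\alpha,\quad v=v_{\alpha+\beta},\quad w=w_\beta,\quad
y=y_\alpha,\quad z=z_\beta ,
\]
and we put
\[
E_g=\{uv,\ uw,\ vw,\ wy,\ uz\},\qquad
D_g=\{uvw,\ uwy,\ vwy,\ uvz,\ uwz\}.
\]
An edge is \emph{private} if it belongs to some $E_g$. The two indices on a
private edge determine $g$, so the sets $E_g$ are pairwise disjoint and there
are $5k^2$ private edges. Edges of the types $uy$, $vy$, $vz$ and $wz$ are
never private, whatever their indices, and neither are edges containing $o$.

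\begin{definition}
The complex $\Delta=\Delta_{k,n}$ on $Q$ consists of all sets with at most
two elements, the triangles in the sets $D_g$, and the triangles
$e\cup\{o\}$, where $e\subseteq Q\setminus\{o\}$ is an edge that is not
private.
\end{definition}

\begin{lemma}\label{lem:Delta}
Let $\varphi$ be a triangle of $\Delta$ containing an edge of $E_g$. Then
$\varphi\in D_g$, and $\varphi$ contains at least two edges of $E_g$ and no
other private edge. The intersection of the edges of $E_g$ in $\varphi$ is
$\emptyset$, $\{u\}$ or $\{w\}$. In particular, each face of $\Delta$ contains
an edge of $E_g$ for at most one $g$.
\end{lemma}

\begin{proof}
The triangles through $o$ contain no private edge. The private edges in the
five triangles of $D_g$ are, in order,
\[
\{uv,uw,vw\},\quad\{uw,wy\},\quad\{vw,wy\},\quad\{uv,uz\},\quad\{uw,uz\},
\]
and all of these belong to $E_g$. The assertions follow.
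\end{proof}

\begin{lemma}\label{lem:expand}
The complex $\Delta$ has an expansion in which every interval has the form
$[R,R\cup\{q\}]$ with $q\notin R$ and $|R|\ge3$.
\end{lemma}

\begin{proof}
An interval $[R,\Phi]$ can be added to a complex if $R$ is not yet present and
$\Phi\setminus\{\xi\}$ is present for every $\xi\in R$. For each $g$ in turn,
add the following seven intervals.
\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
Step & $R$ & $\Phi$ & The sets $\Phi\setminus\{\xi\}$, $\xi\in R$\\
\midrule
1 & $uvy$ & $uvwy$ & $vwy,\ uwy,\ uvw$\\
2 & $ouv$ & $ouvy$ & $uvy,\ ovy,\ ouy$\\
3 & $ouz$ & $ouvz$ & $uvz,\ ovz,\ ouv$\\
4 & $ouw$ & $ouwz$ & $uwz,\ owz,\ ouz$\\
5 & $ovw$ & $ouvw$ & $uvw,\ ouw,\ ouv$\\
6 & $owy$ & $ouwy$ & $uwy,\ ouy,\ ouw$\\
7 & $ovwy$ & $ouvwy$ & $uvwy,\ ouwy,\ ouvy,\ ouvw$\\
\bottomrule
\end{tabular}
\end{center}
Each set in the last column is a face of $\Delta$ or was added in an earlier
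row. The fourteen added sets are distinct nonfaces of $\Delta$. Each contains
an edge of $E_g$ and no other private edge, so different values of $g$
contribute different sets.

The resulting complex $\Delta'$ is a cone with apex $o$. Indeed, the table
adds $\gamma\cup\{o\}$ for each $\gamma\in E_g\cup D_g\cup\{uvy,uvwy\}$, and
for every other face $\gamma$ of $\Delta'$ avoiding $o$, the set
$\gamma\cup\{o\}$ was already in $\Delta$. We finish by adding the intervals
$[\gamma,\gamma\cup\{o\}]$, where $\gamma\subseteq Q\setminus\{o\}$ runs
through the nonfaces of $\Delta'$ in order of increasing size. All these
$\gamma$ have at least three elements.
\end{proof}

By Lemmas~\ref{lem:dual} and~\ref{lem:expand},
\begin{equation}\label{eq:CX}
C(\Delta^\vee)\le n-4 .
\end{equation}

\section{The case \texorpdfstring{$t=1$}{t=1}}\label{sec:tone}

In this section, we prove Theorems~\ref{main:tone} and~\ref{main:unions}(1).
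Both come from the following bound.

\begin{proposition}\label{prop:count}
Let $\Delta=\Delta_{k,n}$, let $p\ge1$, and let $T$ be a finite set, possibly
empty. If
\begin{equation}\label{eq:count}
k^{2p}>|T|\,(2k+1)^p+32\,p\,k^2\,(2k+1)^{p-1},
\end{equation}
then $\mu(\{\emptyset\}_T*\Delta^{*p})\le3p$.
\end{proposition}

\begin{proof}
Suppose that the join has an expansion with $|\Phi|\ge3p+1$ for every
interval $[R,\Phi]$. We give the factor $\{\emptyset\}_T$ the index $0$ and
the copies of $\Delta$ the indices $1,\dots,p$. Let
$\mathbf g=(g_1,\dots,g_p)\in(\ZZ_k^2)^p$. Put $\Theta_0=2^T$, and for $i\ge1$
let $\Theta_i$ consist of the sets containing an edge of $E_{g_i}$. Fix an
interval $[R,\Phi]$ and an index $j$ given by Lemma~\ref{lem:first}. For
$i\notin\{0,j\}$, the set $\Phi_i$ is a face of $\Delta$, so $|\Phi_i|\le3$.

\smallskip\noindent\emph{Case 1: $j=0$.}
By Lemma~\ref{lem:first}(3), the nonempty set $R_0$ is contained in every
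nonempty subset of $\Phi_0$. Thus $R_0=\Phi_0$ is a single element of $T$.
Since $|\Phi|\ge3p+1$, all of $\Phi_1,\dots,\Phi_p$ are triangles.

\smallskip\noindent\emph{Case 2: $j\ge1$.}
Now $\Phi_0=\emptyset$. Put $g=g_j$, and choose $e\in E_g$ with
$e\subseteq\Phi_j$. The set $R_j$ is a nonface of $\Delta$, so $|R_j|\ge3$,
and it lies in every nonface inside $\Phi_j$ that contains an edge of $E_g$.
If $|\Phi_j|\ge5$, then the four-element subsets of $\Phi_j$ containing $e$
are such nonfaces, and their intersection is $e$. This is impossible. Since
$|\Phi|\ge3p+1$, it follows that $|\Phi_j|=4$ and that $\Phi_i$ is a triangle
for every $i\notin\{0,j\}$.

Write $\Phi_j=e\cup\{\xi,\zeta\}$. The sets $e\cup\{\xi\}$ and
$e\cup\{\zeta\}$ meet in $e$, so they are not both nonfaces. Say that
$e\cup\{\xi\}\in\Delta$. By Lemma~\ref{lem:Delta}, this triangle belongs to
$D_g$ and contains a second edge $e'\in E_g$. If $\zeta$ were not a vertex of
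$g$, the same lemma would show that $e\cup\{\zeta\}$ and $e'\cup\{\zeta\}$ are
nonfaces. Their intersection has two elements, which is again impossible.
Hence $R_j\subseteq\Phi_j$ consists of vertices of $g$.

\smallskip
In both cases, let $i\notin\{0,j\}$. By Lemmas~\ref{lem:first}(2)
and~\ref{lem:Delta}, the set $R_i$ is empty or is one of the $2k$ singletons
$\{u_\alpha\}$, $\{w_\beta\}$. Moreover, $\Phi_i$ determines $g_i$. Since $R$
determines $\Phi$, we can recover $\mathbf g$ from $R$ in Case~1, and from
$(j,g_j,R)$ in Case~2. There are at most $|T|(2k+1)^p$ possibilities in
Case~1, and at most $p\cdot k^2\cdot2^5\cdot(2k+1)^{p-1}$ in Case~2. As there
are $k^{2p}$ tuples $\mathbf g$, this contradicts \eqref{eq:count}.
\end{proof}

\begin{theorem}\label{thm:tone}
Let $d\ge34$. Write $d=p+n-5$ with $n\ge21$ and $p\in\{n-3,n-2\}$, and put
$K=K(\Delta_{4,n}^\vee;\,p-1,\,1)$. Then $K$ is $d$-collapsible and
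$C(\T_1(K))\ge\eta(d+1,2)$.
\end{theorem}

\begin{proof}
The two choices of $p$ give $d=2n-8$ and $d=2n-7$, so every $d\ge34$ has the
stated form. In Definition~\ref{def:K} we have $|T|=p$, there are $p$ copies
of $\Delta^\vee$, and $|W|=p(n+1)$. By Proposition~\ref{prop:K}(1) and
\eqref{eq:CX},
\[
C(K)\le(p-1)+(n-4)=d .
\]
For $k=4$ and $|T|=p$, inequality \eqref{eq:count} reads
$16^p>521\,p\,9^{p-1}$. It holds because $p\ge18$ and
$(16/9)^p>3^{p/2}>58p$. Lemma~\ref{lem:dual} and
Propositions~\ref{prop:K}(2) and~\ref{prop:count} now give
\[
C(\T_1(K))\ge p(n+1)-3p=p(n-2).
\]
Finally, $d+3=p+(n-2)$, and the two summands differ by at most one. So
$p(n-2)=\lfloor(d+3)^2/4\rfloor=\eta(d+1,2)$ by \eqref{eq:EG}.
\end{proof}

\begin{corollary}\label{cor:two}
For every $d\ge642$, there are $d$-collapsible complexes $Y_1$ and $Y_2$ with
$C(Y_1\cup Y_2)\ge2d+2$.
\end{corollary}

\begin{proof}
Take $k=129$, $n=d+4$ and $X=\Delta_{k,n}^\vee$. By \eqref{eq:CX}, the complex
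$\U_2(X)$ is a union of two $d$-collapsible complexes. For $p=2$ and
$T=\emptyset$, inequality \eqref{eq:count} becomes $k^2>64(2k+1)$, which is
true. By \eqref{eq:Udual} and Lemma~\ref{lem:dual},
$C(\U_2(X))\ge2n-6=2d+2$.
\end{proof}

\section{Blow-ups and the general case}\label{sec:general}

In this section, we enlarge the gap to a constant factor and prove
Theorems~\ref{main:general} and~\ref{main:unions}(2). Throughout, $n=5k+1$
and $\Delta=\Delta_{k,n}$.

For $s\ge1$, let $V=Q\times\{1,\dots,s\}$, and let $\pi\colon V\to Q$ be the
projection. The sets $B_q=\pi^{-1}(q)$ are called \emph{blocks}. The
\emph{blow-up} of $\Delta$ is the complex
\[
\Delta[s]=\{\Phi\subseteq V:\ \pi(\Phi)\in\Delta\}.
\]
Each of its faces meets at most three blocks.

\begin{lemma}\label{lem:blowup}
We have $C(\Delta[s]^\vee)\le(n-1)s-3$.
\end{lemma}

\begin{proof}
Take the expansion of Lemma~\ref{lem:expand}. Replace each interval
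$[R,R\cup\{q\}]$ by the intervals $[R',R'\cup B_q]$, where $R'$ runs through
the sets with $\pi(R')=R$ in order of increasing size. These partition the
family of sets whose projection lies in $[R,R\cup\{q\}]$.

Suppose that $\gamma\subseteq R'\cup B_q$ does not contain $R'$. If
$R\not\subseteq\pi(\gamma)$, then $\pi(\gamma)$ lies in $\Delta$ or in an
earlier interval of the original expansion. Otherwise $\gamma\setminus B_q$ is
a proper subset of $R'$ with projection $R$. In either case, $\gamma$ is
present before $[R',R'\cup B_q]$ is added. We have thus obtained an expansion
of $\Delta[s]$, and it shows that $\mu(\Delta[s])\ge s+3$. Apply
Lemma~\ref{lem:dual}.
\end{proof}

The count in Proposition~\ref{prop:count} is not sufficient for $\Delta[s]$,
since a set that projects onto a single private edge can now be large. We
therefore choose the up-sets in Lemma~\ref{lem:first} at random.

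\begin{definition}
Let $m\ge2$. A \emph{random marking} consists of a uniformly random element
$g\in\ZZ_k^2$ and, for every $q\in Q$, a sequence of $m$ uniformly random
points of $B_q$, all choices being independent. Let $M_q$ be the set of points
chosen in $B_q$. A pair $\{\xi,\zeta\}$ is \emph{marked} if $\xi\in M_q$ and
$\zeta\in M_{q'}$ for some edge $qq'\in E_g$.

For $R\subseteq\Phi\in\Delta[s]$, let $P(R,\Phi)$ be the probability that
$\Phi$ contains a marked pair and that every marked pair in $\Phi$ contains
$R$.
\end{definition}

For $R\subseteq V$, define
\[
\omega(R)=
\begin{cases}
k^{-2}(m/s)^{|R|},&\text{if $|R|\le1$, or $|R|=2$ and $\pi(R)$ is private},\\
0,&\text{otherwise}.
\end{cases}
\]
Put $\omega'(R)=\omega(R)$ if $|R|\le1$, and
$\omega'(R)=(12/13)^{m-1}\omega(R)$ otherwise. There are $ns$ singletons, and
there are $5k^2s^2$ pairs that project onto private edges. Hence
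\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_{R\subseteq V}\omega(R)&=\frac{1+nm}{k^2}+5m^2,\\
\sum_{R\subseteq V}\omega'(R)&=\frac{1+nm}{k^2}
+5m^2\Bigl(\frac{12}{13}\Bigr)^{m-1}.
\end{aligned}
\end{equation}
Neither sum depends on $s$.

\begin{lemma}\label{lem:prob}
Let $s\ge156$ and $R\subseteq\Phi\in\Delta[s]$. Then $P(R,\Phi)\le\omega(R)$.
If $|\Phi|\ge s/4$, then $P(R,\Phi)\le\omega'(R)$.
\end{lemma}

\begin{proof}
Suppose that the event defining $P(R,\Phi)$ occurs. Then $R$ is contained in a
marked pair, so $\omega(R)\ne0$ and the points of $R$ lie in distinct blocks.
The face $\pi(\Phi)$ contains an edge of $E_g$, which by
Lemma~\ref{lem:Delta} happens for at most one value of $g$. Each point of $R$
must be chosen in its block, and this has probability at most $m/s$. The first
bound follows by independence.

For the second bound, we may assume that $R=\{\xi,\zeta\}$ and that $\pi(R)$
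is private. The event then says that $R$ is the only marked pair in $\Phi$.
Some block $B_q$ contains at least $s/12$ points of $\Phi$, and hence at least
$s/12-1\ge s/13$ points of $\Phi\setminus R$. Fix such a block. We claim that
the event forces $M_q$ to avoid $\Phi\setminus R$.

Suppose that $\xi'\in M_q\cap(\Phi\setminus R)$. If $q=\pi(\xi)$, then
$\{\xi',\zeta\}$ is a second marked pair, and the case $q=\pi(\zeta)$ is
symmetric. Otherwise $\pi(\Phi)$ is the triangle $\pi(R)\cup\{q\}$. By
Lemma~\ref{lem:Delta}, it contains a second edge of $E_g$, and this edge joins
$q$ to $\pi(\xi)$ or to $\pi(\zeta)$. So $\{\xi',\xi\}$ or $\{\xi',\zeta\}$ is
marked. This proves the claim.

If $q\notin\pi(R)$, the claim multiplies the first estimate by at most
$(12/13)^m$. If $q\in\pi(R)$, then one of the $m$ points chosen in $B_q$ must
be the point of $R$ in that block, and the other $m-1$ must avoid
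$\Phi\setminus R$. This has probability at most $(m/s)(12/13)^{m-1}$. In both
cases, $P(R,\Phi)\le\omega'(R)$.
\end{proof}

We now fix the constants. Choose $m$, and then $k$, so large that
\[
5m^2\Bigl(\frac{12}{13}\Bigr)^{m-1}<\frac12\,(96m^2)^{-12}
\quad\text{and}\quad
\frac{1+(5k+1)m}{k^2}<\frac12\,(96m^2)^{-12}.
\]
From here on, $m$, $k$ and $n=5k+1$ are absolute constants. By
\eqref{eq:sums},
\begin{equation}\label{eq:delta}
\sum_{R\subseteq V}\omega(R)\le6m^2,
\qquad
\delta:=\sum_{R\subseteq V}\omega'(R)<(96m^2)^{-12}.
\end{equation}

\begin{proposition}\label{prop:random}
If $s\ge156$ and $p\ge ns/2$, then $\mu(\Delta[s]^{*p})\le ns+ps/2$.
\end{proposition}

\begin{proof}
Suppose that $\Delta[s]^{*p}$ has an expansion with $|\Phi|>ns+ps/2$ for every
interval $[R,\Phi]$. Choose independent random markings of the $p$ factors,
and let $\Theta_i$ be the up-set of the sets containing a marked pair of the
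$i$-th factor. The minimal members of $\Theta_i$ are the marked pairs, which
are faces of $\Delta[s]$. So Lemma~\ref{lem:first} applies to every outcome.

Let $\mathcal I$ be the set of pairs $([R,\Phi],j)$ consisting of an interval
of the expansion and an index such that $\Phi_i\in\Delta[s]$ for all $i\ne j$.
This set does not depend on the markings. By parts (1) and (2) of
Lemma~\ref{lem:first}, in every outcome there is a pair in $\mathcal I$ for
which the events defining $P(R_i,\Phi_i)$ occur for all $i\ne j$. The union
bound and independence give
\begin{equation}\label{eq:union}
1\le\sum_{([R,\Phi],j)\in\mathcal I}\ \prod_{i\ne j}P(R_i,\Phi_i).
\end{equation}

For a pair in $\mathcal I$, let $\Lambda=\{i\ne j:|\Phi_i|\ge s/4\}$. Since
$|\Phi_j|\le ns$ and $|\Phi_i|\le3s$ for $i\ne j$, we have
\[
ns+\frac{ps}{2}<|\Phi|\le ns+3s|\Lambda|+\frac{ps}{4},
\]
so $|\Lambda|>p/12$. By Lemma~\ref{lem:prob}, the corresponding term of
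\eqref{eq:union} is at most
\[
\prod_{i\in\Lambda}\omega'(R_i)\prod_{i\notin\Lambda\cup\{j\}}\omega(R_i).
\]
Fix $j$ and $\Lambda$. Distinct intervals have distinct sets $R$, and there
are $2^{ns}\le4^p$ possibilities for $R_j$. By \eqref{eq:delta}, the terms
with these values of $j$ and $\Lambda$ add up to at most
$4^p\,\delta^{p/12}\,(6m^2)^p$. There are at most $p\,2^{p}\le4^p$ choices of
$(j,\Lambda)$. Therefore the right-hand side of \eqref{eq:union} is at most
\[
\bigl(96m^2\,\delta^{1/12}\bigr)^p<1,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:unions}
Put $c_0=1/(2n)$. There is a constant $\ell_0$ such that, for every integer
$\ell\ge\ell_0$, there is an $(\ell-1)$-collapsible complex $X$ with
\[
C(\U_p(X))\ge(1+c_0)\,p\,\ell\qquad\text{for all }p\ge\ell .
\]
\end{theorem}

\begin{proof}
Let $s=\lfloor\ell/(n-1)\rfloor$ and $X=\Delta[s]^\vee$, where $\ell$ is large
enough that $s\ge156$. By Lemma~\ref{lem:blowup}, $C(X)\le\ell-1$. If
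$p\ge\ell$, then $ns\le2(n-1)s\le2p$. Hence \eqref{eq:Udual},
Lemma~\ref{lem:dual} and Proposition~\ref{prop:random} give
\[
C(\U_p(X))\ge pns-ns-\frac{ps}{2}
\ge p\Bigl(\bigl(n-\tfrac12\bigr)s-2\Bigr).
\]
Since $\ell<(n-1)(s+1)$, we obtain
\[
\frac{C(\U_p(X))}{p\,\ell}\ge\frac{(n-\frac12)s-2}{(n-1)(s+1)} .
\]
As $\ell\to\infty$, the right-hand side tends to $1+1/(2n-2)>1+c_0$.
\end{proof}

Taking $\ell=d+1$ gives Theorem~\ref{main:unions}(2). We can now prove the
main result.

\begin{theorem}\label{thm:general}
There is a constant $A$ such that, for all integers $t\ge1$ and $d\ge At$,
there is a $d$-collapsible complex $K$ with
\[
C(\T_t(K))>\Bigl(1+\frac{c_0}{2}\Bigr)\,\eta(d+1,t+1).
\]
\end{theorem}

\begin{proof}
Let $r_0$ be given by Theorem~\ref{thm:eta} for $\varepsilon=c_0/3$, and let
$A=\max\{2,2\ell_0,r_0\}$. Put
\[
r=d+1,\qquad \ell=\Bigl\lceil\frac{r}{t+1}\Bigr\rceil,\qquad a=r-\ell,\qquad
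p=\binom{a+t}{t}.
\]
Then $r\ge r_0$, $t\le r$ and $\ell\ge d/(2t)\ge\ell_0$. Moreover,
$\ell\le(r+1)/2$, so $a\ge1$ and $p\ge a+1\ge\ell$.

Let $X$ be the complex of Theorem~\ref{thm:unions} for this $\ell$, and let
$K=K(X;a,t)$. By Proposition~\ref{prop:K},
\[
C(K)\le a+\ell-1=d
\qquad\text{and}\qquad
C(\T_t(K))\ge(1+c_0)\,p\,\ell .
\]
On the other hand, Theorem~\ref{thm:eta} gives
$\eta(r,t+1)\le(1+c_0/3)\,p\,\ell$. Since $c_0<1$, we have
$(1+c_0/2)(1+c_0/3)<1+c_0$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:bollobas}
In the range $d\ge At^2$, with a possibly larger $A$, the proof does not need
Theorem~\ref{thm:eta}. In particular, the failure for every fixed $t$ does
not depend on it. Keep the notation above, and let $e_1,\dots,e_N$ be the
edges of an $r$-uniform $(t+1)$-critical hypergraph. For each $i$, there is a
$t$-element set $f_i$ that misses $e_i$ and meets all other edges. Let
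$Z=\bigcup_if_i$ and $a_i=|e_i\cap Z|$. Bollob\'as's inequality \cite{Bol65}
for the pairs $(e_i\cap Z,f_i)$ states that
$\sum_i\binom{a_i+t}{t}^{-1}\le1$. Hence $N\le\binom{r+t}{t}$, and
$\sum_i(r-a_i)\le p\,\ell$ by the maximality of $\ell$. Also,
\[
\frac1p\binom{r+t}{t}\le\Bigl(1+\frac{\ell}{r-\ell+1}\Bigr)^t
\le\Bigl(1+\frac2t\Bigr)^t<8 .
\]
The hypergraph has at most $|Z|+\sum_i(r-a_i)$ vertices, so
$\eta(r,t+1)\le(\ell+8t)\,p$. If $d\ge At^2$, then $8t\le16\ell/A$, which is
at most $c_0\ell/3$ for large $A$.
\end{remark}

\section{Leray numbers and open questions}\label{sec:final}

We first check that the failure of Conjecture~\ref{conj:coll} in our examples
has no homological explanation. Let $I_Y$ denote the Stanley--Reisner ideal of
a complex $Y$ on $W$. If $Y$ is neither void nor $2^W$, then
$\reg I_Y=L_\kk(Y)+1$ by Hochster's formula; see \cite{KM06}.

\begin{proposition}\label{prop:leray}
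Let $K=K(X;a,t)$, and suppose that $X$ is $(d-a)$-Leray over $\kk$. Then
$L_\kk(\T_t(K))\le\eta(d+1,t+1)-1$. In particular, this holds for the
complexes of Theorems~\ref{thm:tone} and~\ref{thm:general}.
\end{proposition}

\begin{proof}
Put $\ell=d-a+1$. By Proposition~\ref{prop:K}(2), the ideal $I_{\T_t(K)}$ is
the product of $I_{X_1},\dots,I_{X_p}$ and the monomial $\prod_{q\in T}x_q$.
These factors involve disjoint sets of variables, so regularity is additive
and $\reg I_{\T_t(K)}\le a+t+p\,\ell$.

Add $\ell$ new vertices to each set $F_i$, using different vertices for
different $i$. The resulting $(d+1)$-uniform hypergraph has $a+t+p\,\ell$
vertices. In a transversal, a new vertex can be replaced by an element of the
corresponding $F_i$, so the transversal number is $t+1$. After the $i$-th edge
is deleted, $T\setminus F_i$ is a transversal. The hypergraph is therefore
$(t+1)$-critical, and $a+t+p\,\ell\le\eta(d+1,t+1)$.
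\end{proof}

The obstruction can instead be traced to the nonfaces of $X$. Homologically,
the nonfaces cost only one more than the faces, since
$\reg I_X=L_\kk(X)+1$. For collapses, the cost can grow by a constant factor.

\begin{corollary}\label{cor:simplex}
Let $X$ be the $(\ell-1)$-collapsible complex on $V$ from
Theorem~\ref{thm:unions}. If $2^V$ can be reduced to $X$ by elementary
$b$-collapses, then $b\ge(1+c_0)\,\ell$.
\end{corollary}

\begin{proof}
Group the faces $\sigma$ of $\U_p(X)$ according to the least $i$ with
$\sigma\cap V_i\in X_i$. The $i$-th group is the product
\[
(2^{V_1}\setminus X_1)\times\dots\times(2^{V_{i-1}}\setminus X_{i-1})
\times X_i\times2^{V_{i+1}}\times\dots\times2^{V_p}.
\]
Partition each of the first $i$ factors into the intervals of the given
collapses, and regard each remaining factor as one interval. List the groups
by decreasing $i$, and within a group list the products of intervals
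lexicographically. This order satisfies Lemma~\ref{lem:order}(3), so
$C(\U_p(X))\le(p-1)b+\ell-1$. Compare with Theorem~\ref{thm:unions} and let
$p\to\infty$.
\end{proof}

We have not tried to optimize the bound $d\ge34$ or the constant $c$. Two
questions remain about the extent of the failure.

\begin{question}
What is the least $d$ for which Conjecture~\ref{conj:coll} fails? Does it hold
for $d=2$?
\end{question}

\begin{question}
Is there an absolute constant $c'$ such that
$C(\T_t(K))\le c'\,\eta(d+1,t+1)$ for all $t$ and every $d$-collapsible
complex $K$?
\end{question}

\end{document}
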